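\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introaut}{Theorem~\ref{thm:aut}}
\newtheorem*{introtheta}{Theorem~\ref{thm:theta}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
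\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\title[Automorphism groups of unramified covers]{Theta divisors and automorphism groups of unramified covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve of genus at least two over an algebraically closed field of any characteristic. We prove that every finite group is the full automorphism group of infinitely many finite \'etale covers of $X$. In particular, $X$ has \'etale covers without non-trivial automorphisms. The main tool is a second result: every semistable vector bundle of slope $g-1$ on $X$ acquires a theta divisor on a finite \'etale cover. It allows us to build towers in which the non-ordinary part of the Jacobian stops growing, and in such a tower all automorphisms are confined to a finite list of groups.
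\end{abstract}

\maketitle

\section{Introduction}
An automorphism of a finite \'etale cover $Y$ of a curve $X$ need not descend to $X$. In general it only gives an \'etale self-correspondence of $X$, and a curve can have infinitely many of these. This makes it hard to prescribe the group $\Aut(Y)$.

Over $\bbC$ one can use uniformization, which turns the problem into one about normalizers of lattices. Greenberg \cite{Gre} showed in this way that every finite group is the automorphism group of a compact Riemann surface. The corresponding statement for hyperbolic $n$-manifolds is due to Belolipetsky and Lubotzky \cite{BL}, and for arithmetic ones to Belolipetsky and Cheetham-West \cite{BCW}. The theory of lattices is also behind Mochizuki's finiteness theorem for \'etale correspondences \cite{Moc}. In characteristic $p>0$ these tools are missing, and \'etale correspondences are much less understood (see \cite{Kri}). It is still true that every finite group is the automorphism group of some curve. This was proved by Madden and Valentini \cite{MV}. Stichtenoth \cite{Sti} showed that the curve can be taken to dominate a given one, and Bragg \cite{Bra} treated arbitrary ground fields. These constructions all use ramified covers.

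We solve the unramified problem in every characteristic. Throughout the paper a \emph{curve} is smooth, projective and connected, unless stated otherwise, and an \emph{\'etale cover} is finite and connected. In Section~\ref{sec:aut} we prove:

\begin{introaut}
Let $X$ be a curve of genus at least $2$ over an algebraically closed field, and let $G$ be a finite group. There are \'etale covers $Y\to X$ of arbitrarily large degree with $\Aut(Y)=\Aut(Y/X)\cong G$.
\end{introaut}

The curve $X$ is arbitrary, and the order of $G$ may be divisible by the characteristic. The essential case is that of a curve over $\Fbar$, to which all other cases are reduced. As far as we know, in this case the problem was open even for the trivial group.

The proof depends on a result about vector bundles. By Faltings' criterion \cite{Fal,Ses}, a bundle $E$ on $X$ is semistable if and only if $E\otimes F$ has no cohomology for some bundle $F\neq0$. Raynaud \cite{Ray82} showed that $F$ cannot always be taken to be a line bundle, even when $E$ has slope $g-1$. In other words, $E$ need not have a theta divisor. In characteristic zero one can use a line bundle on a ramified cover instead, by \cite{BNR}. In Section~\ref{sec:theta} we show that no ramification is needed:

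\begin{introtheta}
Let $X$ be a curve of genus $g\ge2$ over an algebraically closed field, and let $E$ be a semistable vector bundle of slope $g-1$ on $X$. Then the pullback of $E$ to some \'etale cover of $X$ has a theta divisor.
\end{introtheta}

The main difficulty in Theorem~\ref{thm:aut} is to reduce the possible extra automorphisms to a finite list of overgroups, which can then be avoided. For arithmetic lattices such a reduction is made in \cite{BCW}, where the list consists of maximal lattices. Our list comes from the non-ordinary part of the Jacobian. If this part does not grow in a tower of covers, then the automorphism group of each member of the tower preserves one of finitely many subfields of the function field of the base (Proposition~\ref{prop:finite}).

Cyclic covers with ordinary new part were constructed by Raynaud \cite{Ray82} by means of a theta divisor, and they play a central role in the work of Tamagawa \cite{Tam}. We need covers of this kind which carry an action of $G$ and have no other deck transformations. This forces us to work inside proper abelian subvarieties of the Jacobian, which might be contained in Raynaud's divisor. Theorem~\ref{thm:theta} is what removes this obstruction.

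Since Theorem~\ref{thm:aut} applies to every \'etale cover of $X$, we obtain:

\begin{corollary}\label{cor1}
The covers with trivial automorphism group are cofinal among the \'etale covers of any curve of genus at least $2$ over an algebraically closed field.
\end{corollary}

The theorem also extends to affine curves, with no need for wild ramification.

\begin{corollary}\label{cor2}
Let $U$ be the complement of $r$ points in a curve of genus $g$ over an algebraically closed field, where $2g-2+r>0$. Every finite group is the automorphism group of infinitely many tame \'etale covers of $U$.
\end{corollary}

Section~\ref{sec:prelim} contains the background on specialization, torsion points and the $p$-rank. Section~\ref{sec:theta} is devoted to theta divisors. The automorphism groups are studied in Section~\ref{sec:aut}, at the end of which we deduce the corollaries.

\section{Preliminaries}\label{sec:prelim}

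\subsection{Specialization.}\label{ss:spec}
Let $X$ be a curve of genus at least $2$ over an algebraically closed field $k$. The curve, together with finitely many given vector bundles, has a smooth projective model over a finitely generated subring $A\subset k$. If one of the bundles has no cohomology, we may localize $A$ so that the same holds on every fibre. Let $R$ be the strict henselization of $A$ at a closed point. Its residue field is $\Fbar$ for some $p$, and the inclusion $A\subset k$ extends to a homomorphism $R\to k$. Denote by $X_s$ the closed fibre of the model over $R$.

Every \'etale cover $Y_s\to X_s$ extends over $R$, together with its deck transformations, because $R$ is henselian and the model is proper. The extension is smooth and proper over $R$, so all its geometric fibres are connected. Base change to $k$ gives an \'etale cover $Y\to X$ of the same degree. The automorphism scheme of a smooth proper family of curves of genus at least $2$ is finite and unramified over the base \cite[Theorem~1.11]{DM}. Hence
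\begin{equation}\label{eq:spec}
\Aut(Y_s/X_s)\hookrightarrow\Aut(Y/X)\qquad\text{and}\qquad |\Aut(Y)|\le|\Aut(Y_s)|.
\end{equation}

\emph{From now on the ground field is $k=\Fbar$, except in Theorems~\ref{thm:theta} and~\ref{thm:aut} and in the corollaries.} We write $J(X)=\Pic^0(X)$ and denote the genus by $g(X)$.

\subsection{Torsion points.}
We need two known facts about subvarieties of abelian varieties. Their proofs are short, so we recall them.

\begin{lemma}[cf.~\cite{Ray82}]\label{lem:count}
Let $V$ be a proper closed subset of an abelian variety $A$ of dimension $g$. Then $|V\cap A[m]|=O(m^{2g-2})$.
\end{lemma}
\begin{proof}
We may assume that $V$ is irreducible of dimension $e\le g-1$. Let $H$ be a symmetric very ample divisor. Since $[m]$ is finite, there are $e$ members of $|H|$ through $0$ whose pullbacks by $[m]$ cut $V$ in a finite set. This set contains $V\cap A[m]$ and has at most $m^{2e}(H^e\cdot V)$ points.
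\end{proof}

\begin{lemma}[Boxall \cite{Box}]\label{lem:boxall}
Let $V$ be a proper closed subset of an abelian variety $A$ over $\Fbar$, and let $q\ne p$ be an odd prime. Then $V\cap A[q^\infty]$ is contained in a finite union of cosets of proper abelian subvarieties.
\end{lemma}
\begin{proof}
We use induction on $\dim V$ and may assume that $V$ is irreducible. Dividing $A$ by the stabilizer of $V$, we may also assume that $V-t\neq V$ for all $t\ne0$. Choose a finite field over which $A$, $V$ and all points of $A[q]$ are defined. Its Frobenius endomorphism has the form $\varphi=1+q\psi$, and so $\varphi^{q^s}-1=q^su_s(\varphi-1)$ with $u_s\in1+q\bbZ[\psi]$.

Only finitely many points are fixed by $\varphi$. For any other $x\in V\cap A[q^\infty]$, the point $(\varphi-1)x$ has order $q^{s+1}$ with $s\ge0$. Then $t=\varphi^{q^s}x-x$ has order $q$, and $x\in V\cap(V-t)$. There are finitely many such intersections, and each has smaller dimension than $V$.
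\end{proof}

\subsection{Theta divisors and the \texorpdfstring{$p$}{p}-rank.}

\begin{definition}
For a vector bundle $E$ on a curve $X$ with $\chi(E)=0$, let $\Theta(E)$ be the closed set of those $L\in J(X)$ for which $H^0(X,E\otimes L)\neq0$. The bundle \emph{has a theta divisor} if $\Theta(E)\ne J(X)$.
\end{definition}

Let $\Phi$ be the absolute Frobenius of $X$ and put $B_X=\Phi_*\calO_X/\calO_X$. This is a vector bundle with $\chi(B_X)=0$, and $f^*B_X=B_Y$ for every \'etale cover $f\colon Y\to X$. For any vector bundle $V$, the projection formula gives an exact sequence
\begin{equation}\label{eq:frob}
H^0(X,B_X\otimes V)\longrightarrow H^1(X,V)\xrightarrow{\ \Phi^*\ }H^1(X,\Phi^*V).
\end{equation}

\begin{definition}
The \emph{defect} $\delta(A)$ of an abelian variety is its dimension minus its $p$-rank. The defect of a curve is $\delta(X)=\delta(J(X))$.
\end{definition}

The defect is invariant under isogeny and additive on products. Thus $\delta(Y)\ge\delta(X)$ for every cover $Y\to X$. The number $\delta(X)$ is the dimension of the part of $H^1(X,\calO_X)$ on which Frobenius is nilpotent, and it vanishes exactly when $X$ is ordinary. We use two theorems of Raynaud.

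\begin{theorem}\label{thm:raynaud}
Let $X$ be a curve of genus at least $2$.
\begin{itemize}
\item[(i)] {\rm\cite[Th\'eor\`eme~4.1.1]{Ray82}} The bundle $B_X$ has a theta divisor.
\item[(ii)] {\rm\cite{Ray00}} Some \'etale cover of $X$ is not ordinary.
\end{itemize}
\end{theorem}

A finite subgroup $C\subset J(X)$ of order prime to $p$ defines an abelian \'etale cover $X_C\to X$. The direct image of its structure sheaf is $\bigoplus_{L\in C}L$.

\begin{lemma}\label{lem:new}
If a subgroup $C'\subset C$ contains $C\cap\Theta(B_X)$, then $\delta(X_C)=\delta(X_{C'})$.
\end{lemma}
\begin{proof}
We have $H^1(X_C,\calO)=\bigoplus_{L\in C}H^1(X,L)$, and Frobenius maps the summand of $L$ to that of $L^p$. The map $L\mapsto L^p$ permutes $C\smallsetminus C'$. By \eqref{eq:frob}, Frobenius is injective on the sum of the corresponding summands.
\end{proof}

\begin{lemma}\label{lem:defect}
Every curve $X$ of genus at least $2$ has an \'etale cover of positive $p$-rank and of defect at least $2$.
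\end{lemma}
\begin{proof}
By Theorem~\ref{thm:raynaud}(ii) we may assume that $\delta(X)\ge1$. Let $g=g(X)$ and let $\ell$ be a large prime. There are more than $\ell^{2g-1}$ subgroups of order $\ell$ in $J(X)$. By Theorem~\ref{thm:raynaud}(i) and Lemma~\ref{lem:count}, one of them, say $C$, has no non-trivial element in $\Theta(B_X)$. Then $X_C$ has the same defect as $X$ and larger genus, so it has positive $p$-rank. It therefore has a cyclic \'etale cover of degree $p$. By the Deuring--Shafarevich formula this cover has defect $p\,\delta(X)$.
\end{proof}

\section{Theta divisors on \'etale covers}\label{sec:theta}

The proof of Theorem~\ref{thm:theta} has two parts. For certain Galois covers, the number of sections of a general twist of the pullback of $E$ is a multiple of half the degree. For a suitable cover of this kind, the same number is less than half the degree. The first part is a determinant argument, of the type used to show that certain moduli spaces carry no Poincar\'e bundle \cite{Ram}.

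\begin{proposition}\label{prop:divisible}
Let $\pi\colon Z\to X$ be a Galois \'etale cover whose group $Q$ satisfies $H^2(Q,k^\times)=0$. Let $E$ be a vector bundle on $X$, and let $h$ be the minimum of $h^0(Z,\pi^*E\otimes L)$ over $L\in J(Z)$. Then $|Q|$ divides $2h$.
\end{proposition}
\begin{proof}
Put $J=J(Z)$ and fix $z_0\in Z$. Let $\calP$ be the Poincar\'e bundle on $Z\times J$ which is trivial on $\{z_0\}\times J$, and let $\calP_z\in\Pic^0(J)$ be its restriction to $\{z\}\times J$. By autoduality of the Jacobian, the rule $\sum n_iz_i\mapsto\bigotimes\calP_{z_i}^{n_i}$ identifies the group of divisor classes of degree zero on $Z$ with $\Pic^0(J)$.

Let $\sigma\in Q$, and let $s$ be the automorphism $L\mapsto\sigma^*L$ of $J$. The universal property of $\calP$ gives
\begin{equation}\label{eq:poincare}
(\sigma\times1)^*\calP\cong(1\times s)^*\calP\otimes\pr_2^*\calP_{\sigma z_0}.
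\end{equation}
In particular $s^*\calP_z\cong\calP_{\sigma z}\otimes\calP_{\sigma z_0}^{-1}$. So the action of $s^*$ on $\Pic^0(J)$ corresponds to the action of $\sigma_*$ on divisor classes.

The coherent sheaf $\calH=\pr_{2*}(\pr_1^*\pi^*E\otimes\calP)$ has rank $h$. Since $\pi^*E$ is invariant under $\sigma$, formula \eqref{eq:poincare} shows that $\calH\cong s^*\calH\otimes\calP_{\sigma z_0}$. The determinant $\calD$ of $\calH$ therefore satisfies $\calD\cong s^*\calD\otimes\calP_{\sigma z_0}^h$. The line bundle $\calM=\calD\otimes[-1]^*\calD^{-1}$ lies in $\Pic^0(J)$, and $[-1]^*$ acts on this group by inversion. Hence
$$\calM\cong s^*\calM\otimes\calP_{\sigma z_0}^{2h}.$$
If $\mu$ is the divisor class corresponding to $\calM$, this says that $\mu=\sigma_*\mu+2h(\sigma z_0-z_0)$.

Thus the class $\mu+2hz_0$, which has degree $2h$, is invariant under $Q$. The obstruction to linearizing an invariant line bundle lies in $H^2(Q,k^\times)=0$. So this class is pulled back from $X$, and its degree is divisible by $|Q|$.
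\end{proof}

\begin{proposition}\label{prop:theta}
Let $X$ have genus $g\ge2$, and let $E$ be a vector bundle on $X$ with $\chi(E)=0$. Suppose that $E\otimes F$ has no cohomology for some bundle $F\neq0$ of degree $0$. Then for every sufficiently large prime $\ell$ there is a Galois \'etale cover $\pi\colon Z\to X$, with group generated by elements of order $\ell$, such that $\pi^*E$ has a theta divisor.
\end{proposition}
\begin{proof}
Put $J=J(X)$, and let $r$ be the rank of $F$.

\smallskip\noindent\emph{Step 1: a unipotent bundle with few sections.}
The moduli stack of bundles of rank $r$ and degree $0$ on $X$ is smooth and irreducible. Hence there is a family $\calF$ of such bundles over $k[[t]]$ whose special fibre is $\calO_X^r$ and whose generic fibre has no cohomology after tensoring with $E$. The complex $R\Gamma(E\otimes\calF)$ is represented by a square matrix over $k[[t]]$ with non-zero determinant. Let $c$ be the valuation of the determinant.

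As an $\calO_X$-module, $U=\calF/t^n\calF$ is an iterated extension of $N=rn$ copies of $\calO_X$. The space $H^0(E\otimes U)$ is the kernel of the matrix modulo $t^n$, so its dimension is at most $c$. Fix $n$ so large that $N\ge2$ and $h^0(E\otimes U)<N/2$.

\smallskip\noindent\emph{Step 2: moving the graded pieces.}
Consider the stack of rank $N$ bundles on $X$ with a full flag of subbundles whose graded pieces have degree $0$. Its morphism to $J^N$ is smooth, since the obstructions lie in coherent $H^2$ of a curve. In particular the morphism is open. By Step~1 and semicontinuity, there is a non-empty open set $O\subset J^N$ each point of which is the sequence of graded pieces of a flagged bundle $W$ with
\begin{equation}\label{eq:few}
h^0(E\otimes W)<N/2.
\end{equation}
Shrink $O$ so that the coordinates of each of its points are distinct.

The generic point $\xi$ of $J$ generates a Zariski dense subgroup of $J$ over an algebraic closure of $k(J)$, because all abelian subvarieties are defined over $k$. So there are integers $a_1,\dots,a_N$ with $(\xi^{a_1},\dots,\xi^{a_N})\in O$. It follows that $(L^{a_1},\dots,L^{a_N})\in O$ for all $L$ outside a proper closed subset of $J$.

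Let $\ell\neq p$ be a large prime. By Lemma~\ref{lem:count} and Theorem~\ref{thm:raynaud}(i), all but $O(\ell^{2g-1})$ of the $\ell^{2g}-1$ points $L$ of order $\ell$ satisfy
\begin{equation}\label{eq:goodL}
(L^{a_1},\dots,L^{a_N})\in O\qquad\text{and}\qquad L^j\notin\Theta(B_X)\ \text{ for }0<j<\ell.
\end{equation}
Fix such an $L$. Choose a bundle $W$ satisfying \eqref{eq:few}, with a flag $0=W_0\subset\dots\subset W_N=W$ such that $W_i/W_{i-1}\cong L^{a_i}$. Note that the $a_i$ are distinct modulo $\ell$.

\smallskip\noindent\emph{Step 3: $W$ is trivial on an \'etale cover.}
We show by induction that each $W_i$ is isomorphic to its pullback by a positive power of $\Phi$. Suppose that $(\Phi^e)^*W_{i-1}\cong W_{i-1}$. We may assume that $p^e\equiv1\pmod\ell$. The bundle $W_i$ is given by an extension class in $H^1(X,V)$, where $V=W_{i-1}\otimes L^{-a_i}$.

The bundle $V$ and all its Frobenius pullbacks are filtered by non-trivial powers of $L$. By \eqref{eq:goodL} and \eqref{eq:frob}, the semilinear map
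$$H^1(X,V)\longrightarrow H^1(X,(\Phi^e)^*V)\cong H^1(X,V)$$
is injective. Its matrix and the extension class are defined over a finite field, so some iterate of the map fixes the class. This completes the induction.

By the theorem of Lange and Stuhler \cite{LS}, a bundle isomorphic to its pullback by a positive power of Frobenius becomes trivial on a Galois \'etale cover. Thus $W$ is the bundle associated with a representation of $\pi_1(X)$ with finite image $Q\subset\GL_N(k)$. Let $\pi\colon Z\to X$ be the corresponding cover with group $Q$.

A subbundle of degree $0$ of a trivial bundle is constant. So the flag of $W$ makes $Q$ upper triangular, with diagonal characters $\psi^{a_1},\dots,\psi^{a_N}$, where $\psi$ is the character of order $\ell$ that gives $L$. Hence $Q$ has a normal $p$-subgroup of index $\ell$. Every element outside this subgroup has distinct eigenvalues, and therefore has order $\ell$. These elements generate $Q$. Finally $H^2(Q,k^\times)=0$, because $k^\times$ is divisible and uniquely $p$-divisible, and the Sylow $\ell$-subgroups of $Q$ are cyclic.

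\smallskip\noindent\emph{Step 4: counting sections.}
By \eqref{eq:few} and semicontinuity, a general $M\in J$ satisfies $h^0(E\otimes W\otimes M\otimes L^j)<N/2$ for all $j$. The irreducible representations of $Q$ over $k$ are the powers of $\psi$. So $\pi_*\calO_Z$, which is associated with the regular representation, is an iterated extension of $|Q|$ line bundles $L^j$. Since $\pi^*W$ is trivial, we get
$$N\cdot h^0\big(Z,\pi^*(E\otimes M)\big)=h^0\big(X,E\otimes W\otimes M\otimes\pi_*\calO_Z\big)<|Q|\cdot N/2 .$$
The number $h$ of Proposition~\ref{prop:divisible} thus satisfies $2h<|Q|$. As $|Q|$ divides $2h$, we conclude that $h=0$.
\end{proof}

The result over an arbitrary field follows by specialization.

\begin{theorem}\label{thm:theta}
Let $X$ be a curve of genus $g\ge2$ over an algebraically closed field, and let $E$ be a semistable vector bundle of slope $g-1$ on $X$. Then the pullback of $E$ to some \'etale cover of $X$ has a theta divisor.
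\end{theorem}
\begin{proof}
By Faltings' criterion \cite{Fal,Ses} there is a bundle $F\ne0$ such that $E\otimes F$ has no cohomology. It has degree $0$ by Riemann--Roch. Specialize $X$, $E$ and $F$ as in Section~\ref{ss:spec}, apply Proposition~\ref{prop:theta} to the closed fibre, and extend the resulting cover $\pi$ over $R$. In the relative Jacobian of the cover, the points $L$ for which $\pi^*E\otimes L$ has no cohomology form an open set which meets the closed fibre. The relative Jacobian is smooth over $R$. So the image of this set is open and contains the closed point, and hence it is all of $\Spec R$.
\end{proof}

\section{Automorphism groups of \'etale covers}\label{sec:aut}

In this section we prove the main theorem.

\begin{theorem}\label{thm:aut}
Let $X$ be a curve of genus at least $2$ over an algebraically closed field, and let $G$ be a finite group. There are \'etale covers $Y\to X$ of arbitrarily large degree with $\Aut(Y)=\Aut(Y/X)\cong G$.
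\end{theorem}

There are three steps. We first restrict the automorphisms of covers whose defect does not grow. We then remove the extra automorphisms of a given $G$-cover by a base change. Finally we show that a $G$-cover exists, which is not obvious when $p$ divides $|G|$.

\medskip\noindent\textbf{The finiteness result.}
All subfields below contain $k$.

\begin{lemma}\label{lem:subfield}
Let $f\colon Y\to Y_0$ be an \'etale cover, and let $A_0\ne0$ be an abelian subvariety of $J(Y_0)$. There is a subfield $K\subset k(Y_0)$ of genus at least $\dim A_0$, with $k(Y_0)/K$ finite and separable, which is preserved by every automorphism of $Y$ that preserves $A=f^*A_0$.
\end{lemma}
\begin{proof}
Let $a\colon Y\to A^\vee$ be the composition of an Albanese map with the dual of the inclusion $A\subset J(Y)$, and define $a_0\colon Y_0\to A_0^\vee$ in the same way. The dual $u\colon A^\vee\to A_0^\vee$ of the isogeny $f^*\colon A_0\to A$ satisfies $u\circ a=a_0\circ f$ up to a translation. For some $N\geq1$, multiplication by $N$ on $A^\vee$ factors through $u$. Then $[N]\circ a$ factors through $f$, and the function field $K'$ of its image is contained in $k(Y_0)$. The differences of points of this image generate $A^\vee$, so $K'$ has genus at least $\dim A_0$.

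If $\sigma\in\Aut(Y)$ preserves $A$, then $a\circ\sigma=\alpha\circ a$ up to a translation, for an automorphism $\alpha$ of $A^\vee$. Hence $\sigma$ preserves $K'$. It also preserves the field $K$ of all elements of $k(Y)$ that are purely inseparable over $K'$. This field lies in $k(Y_0)$, because $f$ is separable. We have $K=(K')^{1/p^e}$, where $e$ is maximal with $K'\subset k(Y_0)^{p^e}$. So $K$ has the same genus as $K'$, and $k(Y_0)/K$ is separable.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $Y_0$ be a curve with $\delta(Y_0)\ge2$. There are finitely many subfields $K_1,\dots,K_s\subset k(Y_0)$ of genus at least $2$ with the following property. If $f\colon Y\to Y_0$ is an \'etale cover with $\delta(Y)=\delta(Y_0)$, then one of the $K_i$ is preserved by $\Aut(Y)$.
\end{proposition}
\begin{proof}
By the theorem of de Franchis and Severi, which holds in every characteristic (see \cite{Kan}), $k(Y_0)$ has only finitely many subfields of genus at least $2$ over which it is separable. Let these be the $K_i$.

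Let $A(Y)$ be the sum of all simple non-ordinary abelian subvarieties of $J(Y)$. It is preserved by $\Aut(Y)$. If $\delta(Y)=\delta(Y_0)$, then $J(Y)/f^*J(Y_0)$ is ordinary, and so $A(Y)=f^*A(Y_0)$. Since $\dim A(Y_0)\ge\delta(Y_0)\ge2$, the claim follows from Lemma~\ref{lem:subfield}.
\end{proof}

\medskip\noindent\textbf{Removing the extra automorphisms.}
A cyclic cover has deck transformations, so we will use covers with monodromy group $\bbZ/q^n\rtimes\bbZ/m$ instead. They are described by torsion points of a Prym variety. The next lemma gives a Prym variety which is not contained in the theta divisor.

\begin{lemma}\label{lem:prym}
Let $X_0$ have genus $g\ge2$, and let $E$ be a bundle on $X_0$ with a theta divisor. For every sufficiently large prime $m$ there is a point $\eta\in J(X_0)$ of order $m$ with the following properties. Here $\pi\colon X_1\to X_0$ is the cyclic cover defined by $\eta$, and $P=(\ker\Nm)^0\subset J(X_1)$ is its Prym variety.
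\begin{itemize}
\item[(i)] No non-trivial automorphism of $X_0$ fixes $\eta$.
\item[(ii)] $P\not\subset\Theta(\pi^*E)$.
\item[(iii)] Every finite separable morphism from $X_1$ to a curve of genus at least $\dim P$ is an isomorphism.
\end{itemize}
\end{lemma}
\begin{proof}
Put $J=J(X_0)$, and let $e_m$ be the Weil pairing. There are $(m^{2g}-1)m^{2g-1}$ pairs $(\eta,\beta)$ of points of $J[m]$ with $\eta$ non-trivial and $e_m(\eta,\beta)=1$.

The fixed points of the non-trivial automorphisms of $X_0$ form a proper closed subset of $J$. By Lemma~\ref{lem:count}, property (i) fails for only $O(m^{4g-3})$ pairs. Next suppose that $\xi=\beta\eta^i$ lies in $\Theta(E)$ for some $i$. The pair is determined by $i$, $\xi$ and $\eta$, and we have $e_m(\eta,\xi)=1$. By the same lemma there are $O(m\cdot m^{2g-2}\cdot m^{2g-1})$ such pairs with $\xi$ non-trivial, and there are at most $m^{2g+1}$ with $\xi$ trivial. All these numbers are $o(m^{4g-1})$. So for large $m$ we can choose a pair which satisfies (i) and has
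$$H^0(X_1,\pi^*E\otimes\pi^*\beta)=\bigoplus_{i=0}^{m-1}H^0(X_0,E\otimes\beta\eta^i)=0 .$$

To prove (ii) it remains to check that $\pi^*\beta\in P$. Let $u\colon J\to J/\langle\eta\rangle$ be the quotient map. Write $\pi^*=\iota\circ u$, where $\iota$ is an embedding, and write $[m]=v\circ u$. The norm map is dual to $\pi^*$, so $\Nm=u^\vee\iota^\vee$ and $P=\ker\iota^\vee$. From $\Nm\circ\,\pi^*=[m]=u^\vee v^\vee$ we get $\iota^\vee\pi^*=v^\vee$. So we have to show that $\beta\in\ker v^\vee$.

We have $\eta=v(x)$ for an $m$-torsion point $x$, namely the image under $u$ of an $m$-th root of $\eta$. Every $y\in\ker v^\vee$ thus satisfies $e_m(\eta,y)=e_m(x,v^\vee y)=1$. Since $\ker v^\vee$ has order $m^{2g-1}$, it is the whole orthogonal complement of $\eta$. In particular it contains $\beta$.

For (iii), note that $\dim P=(m-1)(g-1)$. By the Riemann--Hurwitz formula, the target of a separable morphism of degree at least $2$ from $X_1$ has genus at most $1+m(g-1)/2$. This is less than $\dim P$ when $m\ge5$.
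\end{proof}

\begin{proposition}\label{prop:rigid}
Let $X$ have genus at least $2$, and let $f\colon Z\to X$ be a Galois \'etale cover with group $G$ and with $\delta(Z)\ge2$. There are \'etale covers $X'\to X$ of arbitrarily large degree such that $Y=Z\times_XX'$ is connected and $\Aut(Y)=G$.
\end{proposition}
\begin{proof}
\emph{Step 1: two base changes.}
Put $E=f_*B_Z$, so that $\chi(E)=0$. For $M\in J(Z)$ the bundle $f_*M$ has degree $0$, and
$$E\otimes f_*M\cong\bigoplus_{\sigma\in G}f_*(B_Z\otimes\sigma^*M).$$
By Theorem~\ref{thm:raynaud}(i), this has no cohomology when $M$ is general. Apply Proposition~\ref{prop:theta} with a prime $\ell$ not dividing $|G|$. We obtain a Galois cover $X_0\to X$ on which the pullback $E_0$ of $E$ has a theta divisor. Its group has no non-trivial quotient in common with $G$, so $Z_0=Z\times_XX_0$ is connected.

Now apply Lemma~\ref{lem:prym} to $E_0$, with an odd prime $m$ not dividing $p|G|$. We get a point $\eta$, a cover $X_1\to X_0$ with cyclic group $D$ of order $m$, and its Prym variety $P$. The curve $Z_1=Z\times_XX_1$ is connected. Let $f_1\colon Z_1\to X_1$ be the projection. The pullback of $E$ to $X_1$ is $f_{1*}B_{Z_1}$, so by Lemma~\ref{lem:prym}(ii)
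$$T=\{L\in P\mid f_1^*L\in\Theta(B_{Z_1})\}$$
is a proper closed subset of $P$.

\smallskip\noindent\emph{Step 2: a general character.}
Choose a prime $q\equiv1\pmod m$ not dividing $p|G|$, and a faithful character $\epsilon\colon D\to\bbZ_q^\times$. For an abelian variety $A$, let $T_qA$ be its Tate module and put $V_qA=T_qA\otimes\bbQ_q$. After fixing an isomorphism $\bbZ_q(1)\cong\bbZ_q$, we identify $T_qJ(W)$ with $\Hom(\pi_1(W),\bbZ_q)$ for every curve $W$.

Let $\calV\subset V_qP$ be the $\epsilon$-eigenspace of $D$. We claim that
\begin{equation}\label{eq:dense}
\calV\not\subset V_qA\quad\text{for every proper abelian subvariety }A\subset P.
\end{equation}
Indeed, the smallest abelian subvariety $A\subset P$ with $\calV\subset V_qA$ is $D$-invariant. A generator of $D$ is annihilated on $P/A$ by the $m$-th cyclotomic polynomial. Its characteristic polynomial on $V_q(P/A)$ has rational coefficients, so it is a power of the cyclotomic polynomial. Since $\epsilon$ does not occur in $V_q(P/A)$, we get $A=P$.

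We now choose $\lambda\in\calV$ with the following two properties.
\begin{itemize}
\item[(a)] $\lambda\notin V_qA$ for every proper abelian subvariety $A\subset P$.
\item[(b)] Let $w\colon W\to X_1$ be an \'etale cover and let $\sigma\in\Aut(W)$. If $w^*\lambda$ is an eigenvector of $\sigma^*$, then $\sigma^*$ acts on $w^*\calV$ as a scalar.
\end{itemize}
There are countably many $A$, countably many pairs $(w,\sigma)$ up to isomorphism, and finitely many eigenspaces for each $\sigma^*$. By \eqref{eq:dense}, it therefore suffices to avoid countably many proper subspaces of $\calV$. This is possible because $\bbQ_q$ is uncountable. After rescaling, $\lambda\colon\pi_1(X_1)\to\bbZ_q$ is surjective.

\smallskip\noindent\emph{Step 3: the tower.}
The $\bbZ_q$-cover of $X_1$ defined by $\lambda$ is Galois over $X_0$. Its group is a semidirect product $\bbZ_q\rtimes D$, and we fix the complement $D$. Let $X_{1,n}\to X_1$ be the cover defined by $\lambda$ modulo $q^n$. As $|G|$ is prime to $mq$, the curve $Z_{1,n}=Z\times_XX_{1,n}$ is connected. It is Galois over $X_0$ with group $G\times(\bbZ/q^n\rtimes D)$. For $n\geq1$ put
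$$Y_n=Z_{1,n}/D=Z\times_X(X_{1,n}/D).$$
These curves form a tower of \'etale covers of $Z$. A non-trivial element of $D$ acts on $\bbZ/q^n$ by a unit which is not $1$ modulo $q$, so $D$ is its own normalizer in $\bbZ/q^n\rtimes D$. Hence
\begin{equation}\label{eq:deck}
\Aut(Y_n/X_0)=G.
\end{equation}
We will show that $\Aut(Y_n)=G$ for all large $n$.

The cover $X_{1,n}\to X_1$ corresponds to a cyclic subgroup $C_n\subset P$ of order $q^n$. The union $C$ of these subgroups is isomorphic to $\bbQ_q/\bbZ_q$, so it is generated by any infinite subset. If a coset of a proper abelian subvariety $A\subset P$ contained infinitely many points of $C$, we would have $C\subset A$, contrary to (a). So $C\cap T$ is finite by Lemma~\ref{lem:boxall}.

Lemma~\ref{lem:new}, applied to the subgroups $f_1^*C_n\subset J(Z_1)$, now shows that $\delta(Z_{1,n})$ is bounded. The sequence $\delta(Y_n)$ is non-decreasing and satisfies $2\le\delta(Y_n)\le\delta(Z_{1,n})$. It is therefore constant from some index $n_0$ on.

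\smallskip\noindent\emph{Step 4: descent to a fixed curve.}
Suppose that for infinitely many $n$ there is an automorphism $\sigma_n\in\Aut(Y_n)\smallsetminus G$. Apply Proposition~\ref{prop:finite} to $Y_{n_0}$. After passing to a subsequence, all $\sigma_n$ preserve one subfield $K\subset k(Y_{n_0})$ of genus at least $2$.

Let $\Omega$ be the maximal unramified extension of $k(X_0)$. It is also the maximal unramified extension of $k(Y_n)$, so $\sigma_n$ extends to an element of the group
$$\Gamma=\{\sigma\in\Aut(\Omega/k)\mid\sigma(K)=K\}.$$
The group $\Aut(K/k)$ is finite, and $k(Z_{1,n_0})$ is finite over $K$. So this field has only finitely many images under $\Gamma$. Their compositum is a $\Gamma$-invariant subfield of $\Omega$, and it is the function field of an \'etale cover $W$ of $Z_{1,n_0}$. Let $w\colon W\to X_1$ be the projection. Passing to a subsequence again, we may assume that all $\sigma_n$ induce the same automorphism $\sigma$ of $W$.

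The automorphism $\sigma_n$ preserves the compositum $k(W)k(Y_n)$. Since $k(Z_1)k(Y_n)=k(Z_{1,n})$, this is the cyclic extension of $k(W)$ defined by $w^*\lambda$ modulo $q^n$. Thus the reductions of $w^*\lambda$ and $\sigma^*w^*\lambda$ modulo $q^n$ have the same kernel for infinitely many $n$. The two homomorphisms then have the same kernel, and so they are proportional. By (b), $\sigma^*$ acts on $w^*\calV$ as a scalar.

\smallskip\noindent\emph{Step 5: $\sigma$ is a deck transformation over $X_0$.}
By \eqref{eq:dense}, $w^*P$ is the smallest abelian subvariety $A\subset J(W)$ with $w^*\calV\subset V_qA$. So $\sigma$ preserves $w^*P$. By Lemma~\ref{lem:subfield}, $\sigma$ preserves a subfield of $k(X_1)$ of genus at least $\dim P$ over which $k(X_1)$ is separable. By Lemma~\ref{lem:prym}(iii), this subfield is $k(X_1)$ itself. Hence $\sigma$ induces an element $\tau$ of the group
$$S=\{\alpha\in\Aut(X_1)\mid\alpha^*\text{ acts on }\calV\text{ as a scalar}\}.$$

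The natural homomorphism $S\to\bbQ_q^\times$ is injective. Indeed, if $\alpha^*$ is the identity on $\calV$, then it is the identity on $P$ by \eqref{eq:dense}. The curve $X_1/\langle\alpha\rangle$ then has genus at least $\dim P$, and $\alpha=1$ by Lemma~\ref{lem:prym}(iii).

So $S$ is abelian, and it contains $D$. Therefore $\tau$ commutes with $D$ and descends to an automorphism of $X_0$ which fixes $\eta$. By Lemma~\ref{lem:prym}(i), this automorphism is trivial. Thus the automorphisms $\sigma_n$ of our subsequence act trivially on $k(X_0)$. By \eqref{eq:deck} they lie in $G$, which is a contradiction.
\end{proof}

\medskip\noindent\textbf{Existence of a \texorpdfstring{$G$}{G}-cover.}
We use the Kodaira--Parshin construction. Covers of degree prime to $p$ with moving branch points behave in characteristic $p$ as they do over $\bbC$, while their monodromy may have order divisible by $p$.

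We need the following theorem of Lawrence and Venkatesh. Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, let $y\in\Sigma$, and let $q\geq3$ be a prime. Take a surjection from $\pi_1(\Sigma\smallsetminus\{y\})$ to $\Aff(q)=\F_q\rtimes\F_q^\times$ which is non-trivial on a loop around $y$. It defines a Galois branched cover $\Sigma''\to\Sigma$ and a cover $\Sigma''/\F_q^\times\to\Sigma$ of degree $q$. The kernel of $H_1(\Sigma''/\F_q^\times,\bbQ)\to H_1(\Sigma,\bbQ)$ is a symplectic space of dimension $2d=(2g-1)(q-1)$.

For $\gamma\in\Pi=\pi_1(\Sigma,y)$, let $\phi_\gamma$ be the mapping class obtained by pushing $y$ along $\gamma$. For $\gamma$ in a finite index subgroup $\Pi_0$, the class $\phi_\gamma$ has a unique lift $\phi_\gamma''$ to $\Sigma''$ which commutes with $\Aff(q)$. The action of these lifts on the above kernel gives a representation $\rho\colon\Pi_0\to\Sp_{2d}(\bbQ)$.

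\begin{theorem}[{\cite[Theorem~8.1]{LV}}]\label{thm:LV}
The image of $\rho$ is Zariski dense.
\end{theorem}

\begin{proposition}\label{prop:exist}
For every curve $X$ of genus at least $2$ and every finite group $G$, there are \'etale covers $Z\to X'\to X$ such that $Z\to X'$ is Galois with group $G$ and $\delta(Z)\ge2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:defect} we may assume that $X$ has positive $p$-rank and that $\delta(X)\ge2$. It is then enough to show that $G$ is a subquotient of a finite quotient of $\pi_1(X)$. Let $g=g(X)$, and choose an odd prime $q\ne p$ with $d=(2g-1)(q-1)/2\ge|G|$. Since the $p$-rank is positive, $X$ has a cyclic \'etale cover with group $\F_q^\times$.

Lift this cover to an \'etale cover $\calX'\to\calX$ of smooth projective curves over the ring of Witt vectors of $k$, and embed this ring in $\bbC$. We have $\pi_1(\calX)=\pi_1(X)$. Let $\Sigma'\to\Sigma$ be the cover of complex points, and fix $y\in\Sigma$. The cover defines a non-trivial local system of one-dimensional $\F_q$-spaces. Its first cohomology has dimension $2g-1$ on $\Sigma\smallsetminus\{y\}$ and dimension $2g-2$ on $\Sigma$. A class which does not extend to $\Sigma$ gives an $\Aff(q)$-cover $\Sigma''\to\Sigma$ as above, with $\Sigma''/\F_q=\Sigma'$.

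The isotopy which pushes $y$ along $\gamma$ lifts to $\Sigma'$ and ends in a lift $\phi'_\gamma$ of $\phi_\gamma$. For $\gamma\in\Pi_0$, this lift differs by a deck transformation from the map induced by $\phi_\gamma''$. The two agree on a finite index subgroup $\Pi_1\subset\Pi_0$.

The group $\rho(\Pi_1)$ is finitely generated, and it is Zariski dense by Theorem~\ref{thm:LV}. By strong approximation \cite{MVW}, the reduction $\rho_\ell\colon\Pi_1\to\Sp_{2d}(\F_\ell)$ is surjective for all large primes $\ell$. Fix such an $\ell\neq p$, so large that the transfer makes $\rho_\ell$ a subrepresentation of $H_1(\Sigma'',\F_\ell)$. The mod $\ell$ homology cover of $\Sigma''$ is Galois over $\Sigma'$. Its group $H$ has the normal subgroup $H_1(\Sigma'',\F_\ell)$ with quotient $\F_q$, so $|H|$ is prime to $p$.

Let $\calU\subset\calX\times\calX'$ be the complement of the graph of the covering map, the product being taken over the Witt vectors, and let $h\colon\calU\to\calX$ be the projection. Thus $\calU$ is the complement of a relative \'etale divisor in a smooth proper curve over $\calX$. Since $|H|$ is prime to $p$, the sheaf of sets $R^1h_*H$ is finite and locally constant, and it commutes with base change \cite[Expos\'e~XIII, \S2]{SGA1}. Its stalk at $y$ is the set of isomorphism classes of $H$-torsors over the complement in $\Sigma'$ of the fibre over $y$. An element $\gamma\in\Pi$ acts on this set through $\phi_\gamma'$. The action factors through $\pi_1(\calX)$. So if $\Delta$ is the kernel of the action of $\Pi_1$, then $\Pi_1/\Delta$ embeds in a finite quotient of $\pi_1(X)$.

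Let $\gamma\in\Delta$. Then $\phi'_\gamma$ has a lift to our $H$-cover which commutes with $H$. This gives a lift to $\Sigma''$ which acts trivially on $H_1(\Sigma'',\F_\ell)$. It differs from $\phi_\gamma''$ by an element of the deck group $\F_q$, so $\rho_\ell(\gamma)^q=1$. Hence $\rho_\ell(\Delta)$ is a normal subgroup of odd order in $\Sp_{2d}(\F_\ell)$, and so it is trivial. It follows that $\Pi_1/\Delta$ maps onto $\Sp_{2d}(\F_\ell)$. This group contains $\GL_d(\F_\ell)$, and therefore it contains $G$.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:aut}.}
First let $k=\Fbar$. Take $Z\to X'$ from Proposition~\ref{prop:exist} and apply Proposition~\ref{prop:rigid} to it. This gives \'etale covers $Y\to X'$ of arbitrarily large degree with $\Aut(Y)=G$, where $G$ acts by deck transformations over $X'$ and hence over $X$.

Over an arbitrary algebraically closed field, specialize $X$ to a curve $X_s$ over $\Fbar$ as in Section~\ref{ss:spec}. Choose an \'etale cover $Y_s\to X_s$ with $\Aut(Y_s)=\Aut(Y_s/X_s)\cong G$, and let $Y\to X$ be its lift. By \eqref{eq:spec}, $G$ embeds in $\Aut(Y/X)$ and $|\Aut(Y)|\le|G|$. So $\Aut(Y)=\Aut(Y/X)\cong G$.
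\qed

\medskip
Corollary~\ref{cor1} is the case $G=1$, applied to each \'etale cover of the given curve. For Corollary~\ref{cor2}, choose a tame \'etale cover of $U$ whose smooth completion $X$ has genus at least $2$. It exists because the prime-to-$p$ fundamental group is the same as in characteristic zero \cite[Expos\'e~XIII]{SGA1}. Take $Y\to X$ from Theorem~\ref{thm:aut}, and let $V\subset Y$ be the preimage of $U$. Then $V\to U$ is a tame \'etale cover and $G\subset\Aut(V)\subset\Aut(Y)=G$.

\begin{remark}
We use that the ground field is algebraically closed. If $X$ is defined over a finite field, then the covers $Y$ and their automorphisms are defined over finite extensions of it, whose degrees the proof does not control.
\end{remark}

\end{document}
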